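# Sharp variance bounds for pseudo-marginal Metropolis–Hastings with state-dependent noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sherlock (2024) bounded the asymptotic variance of pseudo-marginal Metropolis–Hastings when the exact chain has a spectral gap and the law of the noise does not depend on the state. He conjectured that no comparably simple bound holds for state-dependent noise. We remove both hypotheses. If the noise has second moment at most $S$, then $\operatorname{var}(h)+\|h\|_2^2$ is inflated by a factor less than $2S-\frac34$. For $S\ge4$ the optimal factor is exactly $\frac12\big(3S-1+\sqrt{S^2-S}\big)$. For an arbitrary, possibly unbounded, second-moment function, Bernoulli noise is the worst case up to a factor 2, for every target, proposal and test function. Given a spectral gap, we determine the worst-case variance up to absolute constants in terms of the laws of the test function and of the second-moment function.

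## 1. Setting and previous results

Let $\pi$ be a probability measure on a measurable space $E$, let $q$ be a proposal kernel, and let $r(x,y)$ be the Metropolis–Hastings ratio. The exact kernel $P$ accepts with probability $1\wedge r$. The measure
$$c(dx,dy)=\pi(dx)\,q(x,dy)\,\{1\wedge r(x,y)\}$$
is symmetric, and its marginals are at most $\pi$.

A *noise law* is a probability measure $Q$ on $[0,\infty)$ with mean 1 and finite second moment. Its size-biased version is $\nu(dw)=wQ(dw)$. Given a kernel $(Q_x)$ of noise laws, put
$$s(x)=\int w^2\,Q_x(dw)\in[1,\infty).$$
From $(x,w)$, the pseudo-marginal kernel $\tilde P$ proposes $y\sim q(x,\cdot)$ and $w'\sim Q_y$, and accepts with probability $1\wedge\{r(x,y)w'/w\}$. It is reversible for $\tilde\pi(dx,dw)=\pi(dx)\nu_x(dw)$.

For a reversible kernel $K$ and a centred square-integrable function $h$, let $\operatorname{var}(h,K)\in[0,\infty]$ be the asymptotic variance of the ergodic averages, and write
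$$V(h,K)=\operatorname{var}(h,K)+\|h\|_2^2.$$
Except in Section 7, $h\in L_0^2(\pi)$ is a function of $x$ only. If $P$ has right spectral gap at least $\epsilon$, then $V(h,P)\le2\|h\|_2^2/\epsilon$.

For noise laws $Q,Q'$ and independent $W\sim Q$, $W'\sim Q'$, define
$$R(Q,Q')=\mathbb E[WW'(W\vee W')].$$

The best previous results I know of are the following.

* **State-independent noise, $Q_x\equiv Q$.** Sherlock [8, Theorem 1] proves
$$V(h,\tilde P)\le 2R(Q,Q)\,\|h\|_2^2/\epsilon. \tag{1}$$
His Discussion conjectures that "corresponding simple bounds are not obtainable" when $Q_x$ depends on $x$. Doucet, Pitt, Deligiannidis and Kohn [6, Theorem 1, Corollary 1] bound $V(h,\tilde P)/V(h,P)$ without a gap, through an exact formula for a slower kernel. Their argument uses a product structure that requires $Q_x\equiv Q$. The recent analysis of Pitt [7] also assumes state-independent noise.
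* **Bounded noise.** Andrieu and Vihola [3, Corollary 11] prove $V(h,\tilde P)\le\bar w\,V(h,P)$ if $P$ has a gap and every $Q_x$ is supported in $[0,\bar w]$. They also prove that $V(h,\tilde P)\ge V(h,P)$ always holds [3, Theorem 7].
* **Bounded second moments.** Deligiannidis and Lee [5, Theorem 3] prove $\operatorname{var}(h,\tilde P)<\infty$ if $P$ has a gap and $s$ is bounded. Their statement is qualitative. They also characterise finiteness for independence samplers.
* **Tail conditions.** Andrieu, Lee, Power and Wang [1, 2] use weak Poincaré inequalities to derive convergence rates from the tail of $w$ under $\tilde\pi$, allowing state-dependent noise. These rates give variance bounds for bounded $h$, and for $h$ with moments of order greater than two under stronger tail conditions.

## 2. New results

### 2.1 The optimal comparison

Let $X\sim\nu$ and $Y\sim\nu'$ be independent, with the size-biased laws of $Q$ and $Q'$. Then $R(Q,Q')=\mathbb E[X\vee Y]$. Let $\rho(Q,Q')$ be the least constant such that
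$$\big(\mathbb E[f(X)-g(Y)]\big)^2\le\rho(Q,Q')\;\mathbb E\left[\frac{(f(X)-g(Y))^2}{X\vee Y}\right] \tag{2}$$
for all bounded measurable $f,g$.

**Theorem 1.**

(a) If $\rho(Q_x,Q_y)\le\bar\rho<\infty$ for $c$-almost every $(x,y)$, then $V(h,\tilde P)\le\bar\rho\,V(h,P)$ for all $h\in L_0^2(\pi)$.

(b) We have $\rho(Q,Q')\le R(Q,Q')$. Moreover $\rho(Q,Q)<R(Q,Q)$ unless $\nu$ is a point mass.

(c) For every $Q,Q'$ and $\epsilon\in(0,2]$ there is a two-point target, with noise laws $Q,Q'$ at its two points and with exact kernel of gap $\epsilon$, for which
$$V(h,\tilde P)=\rho(Q,Q')\,V(h,P)=2\rho(Q,Q')\,\|h\|_2^2/\epsilon.$$

Thus (1) holds for state-dependent noise, with $\sup_{x,y}R(Q_x,Q_y)$ in place of $R(Q,Q)$. This refutes the conjecture. The comparison in (a) also holds function by function and needs no gap. When $Q_x\equiv Q$, the optimal constant in (1) is $\rho(Q,Q)$. That special case is closely related to the exact formula in [6].

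Let $C(S)$ be the least constant such that $V(h,\tilde P)\le C(S)V(h,P)$ for all targets, proposals and test functions, and all noise kernels with $s\le S$. Put
$$m(S)=\tfrac12\Big\{\sqrt{S(S-1)}-(S-1)\Big\}.$$
This function increases from $m(1)=0$ to the limit $\frac14$.

**Theorem 2.** For every $S\ge1$,
$$2S-1+m(S)\le C(S)\le2S-1+\min\Big\{m(S\vee4),\ \sqrt{(S-1)/2}\Big\}.$$
In particular $C(S)<2S-\frac34$, and
$$C(S)=\frac{3S-1+\sqrt{S^2-S}}2\qquad\text{for }S\ge4.$$

Together with [3, Theorem 7], this gives, whenever $s\le S$,
$$V(h,P)\le V(h,\tilde P)\le\big(2S-\tfrac34\big)V(h,P).$$
So **the exact and pseudo-marginal chains have finite asymptotic variance for exactly the same functions of $x$**, with no assumption on $P$.

Theorem 2 also gives a rate for averaged estimators. Suppose $V(h,P)<\infty$ and the noise is an average of $N$ independent copies of a noise variable with variance at most $v$. Then
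$$0\le\operatorname{var}(h,\tilde P)-\operatorname{var}(h,P)\le\Big(\sqrt{\frac v{2N}}+\frac{2v}N\Big)V(h,P).$$

### 2.2 Unbounded second moments

Let $P_s$ be the kernel on $E$ with proposal $q$ and acceptance probability
$$\alpha_s(x,y)=\frac1{s(y)}\wedge\frac{r(x,y)}{s(x)}.$$
Consider *Bernoulli noise*, which equals $s(x)$ with probability $1/s(x)$ and equals 0 otherwise. This is the noise of basic approximate Bayesian computation, and its second moment is $s(x)$. Its pseudo-marginal chain lives on the points $(x,s(x))$ and moves according to $P_s$. In particular $P_s$ is $\pi$-reversible.

**Theorem 3.** For every target, proposal and noise kernel, and every $h\in L_0^2(\pi)$,
$$V(h,\tilde P)\le2\,V(h,P_s).$$
The constant 2 is optimal.

Hence, in each individual problem, the worst case over noise kernels with a given function $s$ lies between $V(h,P_s)$ and $2V(h,P_s)$.

For $f:E\to\mathbb R$, let $f^*(t)=\inf\{u\ge0:\pi(|f|>u)\le t\}$ be its decreasing rearrangement. For $0<\delta\le1$, define
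$$J(\delta)=\frac1\delta\int_0^1h^*(t)^2\,s^*(\delta t)\,dt.$$
The function $J$ is nonincreasing. Substituting $t=Ku$ and using the monotonicity of $h^*$ gives
$$J(\delta/K)\le K^2J(\delta)\qquad(K\ge1). \tag{3}$$

**Theorem 4.**

(a) Suppose $P$ has right spectral gap at least $\epsilon\in(0,2]$. Then for every $0<\delta<\epsilon/4$,
$$V(h,\tilde P)\le\frac4{(\sqrt\epsilon-2\sqrt\delta)^2}\int_0^1h^*(t)^2\,s^*(\delta t)\,dt.$$
In particular $V(h,\tilde P)\le J(\epsilon/16)$.

(b) Let $0<\epsilon\le\frac18$. Let $\mathsf h:(0,1)\to[0,\infty)$ and $\mathsf s:(0,1)\to[1,\infty)$ be nonincreasing and right-continuous, with $\mathsf h\in L^2$. There is an example with gap at least $\epsilon$, $h^*=\mathsf h$ and $s^*=\mathsf s$, in which $V(h,\tilde P)\ge J(4\epsilon)$.

By (3), for every $\epsilon\le\frac18$ and every prescribed pair of laws for $|h|$ and $s$, the worst-case value of $V(h,\tilde P)$ lies between $J(\epsilon)/16$ and $256J(\epsilon)$. Thus
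$$\int_0^1(h^*)^2s^*<\infty$$
is exactly the condition on those two laws that guarantees finite asymptotic variance under a spectral gap.

**Corollary 5.** Suppose $P$ has gap at least $\epsilon\in(0,2]$. For $1\le p\le\infty$ and $1/p+1/p'=1$,
$$V(h,\tilde P)\le(16/\epsilon)^{1+1/p}\,\|s\|_{L^p(\pi)}\,\|h\|_{L^{2p'}(\pi)}^2.$$
The exponent of $\epsilon$ is optimal for every $p$. On the other hand, a spectral gap together with $\pi(h^2s)<\infty$ does not imply finite asymptotic variance, even for bounded $h$.

**Scope.** For $1<S<4$, I only bound $C(S)$. For example, at the tuning $S=5/2$ recommended in [8], Theorem 2 gives $4.218\le C(S)\le4.233$. Optimality statements refer to general state spaces, while the upper bounds include the setting of [8]. Correlated pseudo-marginal algorithms are not treated.

## 3. Two formulas

For a $\mu$-reversible kernel $K$, let
$$\mathcal E_K(g)=\frac12\int\mu(dz)K(z,dz')\{g(z)-g(z')\}^2.$$
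We use the standard variational formula (see [5, equation (5)] or [8]): for $h\in L_0^2(\mu)$,
$$V(h,K)=2\sup_g\big\{2\langle h,g\rangle_\mu-\mathcal E_K(g)\big\}. \tag{4}$$
Both sides equal $\int2(1-\lambda)^{-1}e_h(d\lambda)\in[0,\infty]$, where $e_h$ is the spectral measure of $h$, so irreducibility is not needed. By $L^2$-continuity, the supremum may be taken over bounded $g$. By scaling $g$, $V(h,K)/2$ is the least $A$ such that $\langle h,g\rangle_\mu^2\le A\,\mathcal E_K(g)$ for all bounded $g$, and is infinite if no finite $A$ works.

For $w,w',r>0$ we have
$$w\Big(1\wedge\frac{rw'}w\Big)=\frac{ww'}{w'\vee(w/r)}.$$
Proposals with $w'=0$ or $r=0$ are rejected. Writing $\mathbb E_{xy}$ for expectation over independent $X\sim\nu_x$ and $Y\sim\nu_y$, we obtain
$$\mathcal E_{\tilde P}(g)=\frac12\int_{r>0}\pi(dx)q(x,dy)\;\mathbb E_{xy}\left[\frac{\{g(x,X)-g(y,Y)\}^2}{Y\vee(X/r(x,y))}\right]. \tag{5}$$
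Since $Y\vee(X/r)\le(X\vee Y)/(1\wedge r)$, it follows that
$$\mathcal E_{\tilde P}(g)\ge\frac12\int c(dx,dy)\;\mathbb E_{xy}\left[\frac{\{g(x,X)-g(y,Y)\}^2}{X\vee Y}\right]. \tag{6}$$
The right side is the Dirichlet form of the slower kernel used in [3, 5, 6, 8].

Put $\bar g(x)=\int g(x,w)\nu_x(dw)$. Since $h$ depends only on $x$,
$$\langle h,g\rangle_{\tilde\pi}=\langle h,\bar g\rangle_\pi. \tag{7}$$

The proof in [8] fixes $(w,w')$ and integrates over $(x,y)$ first, which requires a common noise law. We instead fix $(x,y)$ and bound the increment of $\bar g$. This is the dual form of the classical technique of lifting a flow in an electrical network.

## 4. Proofs of Theorems 1 and 3

**Proof of Theorem 1(a).** Apply (2) to $g(x,\cdot)$ and $g(y,\cdot)$, and integrate against $c/2$. By (6), $\mathcal E_P(\bar g)\le\bar\rho\,\mathcal E_{\tilde P}(g)$. If $V(h,P)<\infty$, then (7) gives
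$$\langle h,g\rangle_{\tilde\pi}^2\le\tfrac12V(h,P)\,\mathcal E_P(\bar g)\le\tfrac12\bar\rho\,V(h,P)\,\mathcal E_{\tilde P}(g),$$
which proves the claim.

**Proof of (b).** The bound $\rho\le\mathbb E[X\vee Y]=R$ is the Cauchy–Schwarz inequality.

Now let $Q=Q'$, with $\nu$ not a point mass. Choose $t_0>0$ with $0<\nu((t_0,\infty))<1$, and set
$$\phi=\mathbf 1_{(t_0,\infty)}-\nu((t_0,\infty)),\qquad Z=1+\eta\,\phi(X)\phi(Y).$$
Since $\nu(\phi)=0$, we have $\mathbb E[f(X)-g(Y)]=\mathbb E[(f(X)-g(Y))Z]$. Cauchy–Schwarz gives
$$\rho(Q,Q)\le\mathbb E[(X\vee Y)Z^2]=R(Q,Q)+2\eta\,\mathbb E[(X\vee Y)\phi(X)\phi(Y)]+O(\eta^2).$$
Because $X\vee Y=X+Y-\int_0^\infty\mathbf 1_{X>t}\mathbf 1_{Y>t}\,dt$,
$$\mathbb E[(X\vee Y)\phi(X)\phi(Y)]=-\int_0^\infty\big(\mathbb E[\phi(X)\mathbf 1_{X>t}]\big)^2dt.$$
The integrand is right-continuous and positive at $t_0$, so this quantity is strictly negative. Taking $\eta>0$ small proves (b).

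**Proof of (c).** Let $E=\{0,1,\dagger\}$, with $\pi(0)=\pi(1)=\frac12$, $Q_0=Q$ and $Q_1=Q'$. From $x\in\{0,1\}$, propose $1-x$ with probability $\epsilon/2$. Otherwise propose the null state $\dagger$, which is always rejected.

Then $\mathcal E_P(f)=\frac\epsilon4(f(0)-f(1))^2=\epsilon\operatorname{Var}_\pi(f)$, so the gap is $\epsilon$. Up to scaling, $h(0)=1$ and $h(1)=-1$, and $V(h,P)=2/\epsilon$. With $Z=g(0,X)-g(1,Y)$, formula (5) gives
$$\langle h,g\rangle_{\tilde\pi}=\frac12\mathbb EZ,\qquad\mathcal E_{\tilde P}(g)=\frac\epsilon4\,\mathbb E\frac{Z^2}{X\vee Y}.$$
Hence $V(h,\tilde P)=2\rho(Q,Q')/\epsilon$. ∎

**Proof of Theorem 3.** For $r=r(x,y)>0$,
$$\mathbb E_{xy}[Y\vee(X/r)]\le s(y)+s(x)/r\le2/\alpha_s(x,y).$$
By Cauchy–Schwarz, the expectation in (5) is therefore at least $\frac12\alpha_s(x,y)\{\bar g(x)-\bar g(y)\}^2$. Thus
$$\mathcal E_{P_s}(\bar g)\le2\,\mathcal E_{\tilde P}(g), \tag{8}$$
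and the inequality follows as in Theorem 1(a).

For optimality, note that $V(h,P_s)=S\,V(h,P)$ when $s\equiv S$. The examples in Section 5.2 have $s\equiv S$, and for them $V(h,\tilde P)/V(h,P)$ is at least $2S-1+m(S)$ in the limit. Now let $S\to\infty$. ∎

## 5. Proof of Theorem 2

By Theorem 1(a) and (c), $C(S)$ is the supremum of $\rho(Q,Q')$ over noise laws with second moments at most $S$. The case $S=1$ is trivial, so let $S>1$.

The size-biased versions of these noise laws are exactly the laws of positive random variables $X$ with
$$\mathbb E[1/X]\le1,\qquad\mathbb EX\le S. \tag{9}$$
Indeed, one recovers $Q$ as $w^{-1}\nu(dw)$ plus an atom at zero. Put $\tau=\sqrt{1-1/S}$, so that
$$S=\frac1{1-\tau^2},\qquad m(S)=\frac\tau{2(1+\tau)}.$$

### 5.1 The upper bound

The main step is a sharp inequality for two independent variables that need not have the same law.

**Lemma 6.** If $S\ge4$ and $X,Y$ are independent and both satisfy (9), then $\mathbb E[X\wedge Y]\ge1-m(S)$.

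*Proof.* **Step 1: encode the relative order of $X$ and $Y$.** Represent $X=X(a)$ and $Y=Y(b)$ as nonincreasing functions of independent uniform variables $a,b\in(0,1)$. The sets
$$\{b:Y(b)>X(a)\}\quad\text{and}\quad\{a:X(a)\ge Y(b)\}$$
are initial subintervals of $(0,1)$. Call their lengths $H(a)$ and $G(b)$. Both functions are nondecreasing, and
$$\mathbb E[X\wedge Y]=\int_0^1XH\,da+\int_0^1YG\,db.$$

Let $\sigma$ be the probability measure on $(0,1)$ with $\sigma((0,u))=\sqrt u$. The sets $\{X<Y\}$ and $\{X\ge Y\}$ partition the unit square. Measuring them with $\sigma\otimes\sigma$, $\sigma\otimes\mathrm{Leb}$ and $\mathrm{Leb}\otimes\sigma$ gives
$$\int\sqrt H\,d\sigma+\int\sqrt G\,d\sigma=1,$$
$$\int H\,d\sigma+\int_0^1\sqrt G\,db=1,\qquad\int_0^1\sqrt H\,da+\int G\,d\sigma=1.$$
These facts are symmetric under $(X,H)\leftrightarrow(Y,G)$, so we may assume that $\int\sqrt H\,d\sigma\le\frac12$.

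**Step 2: apply Cauchy–Schwarz twice.** Put
$$\beta=\int_0^1\sqrt G\,db=1-\int H\,d\sigma.$$
Since $\mathbb E[1/Y]\le1$, Cauchy–Schwarz gives $\int_0^1YG\ge\beta^2$.

Define a nondecreasing function $T:(0,1)\to[0,1]$ by
$$H=\tau T^2+(1-\tau)T=T-\tau T(1-T).$$
Put $t=\int_0^1T\,da$ and $\lambda=(1-\tau)^2/(4\tau)$. Then $\sqrt{H+\lambda}=\sqrt\tau\,T+\sqrt\lambda$. By Cauchy–Schwarz and (9),
$$\int_0^1XH\ge\Big(\int_0^1\sqrt{H+\lambda}\Big)^2-\lambda S=t+\tau\big(t-\tfrac12\big)^2-\frac\tau4-\lambda(S-1).$$
Also
$$\frac\tau4+\lambda(S-1)=\frac\tau4+\frac{\tau(1-\tau)}{4(1+\tau)}=m(S).$$
It therefore suffices to prove
$$\Gamma:=\beta^2+t-1+\tau\big(t-\tfrac12\big)^2\ge0.$$

**Step 3: reduce to a mean and a variance.** Let $\xi\in[0,1]$ be a random variable with $\mathbb P(\xi\le z)=T(z^2)$ for almost every $z\in(0,1)$. Write $\mu$ and $v$ for its mean and variance. Since $T\le\sqrt H$,
$$\mu=1-\int T\,d\sigma\ge\tfrac12,\qquad\mu^2+v=1-t.$$
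If $\xi'$ is an independent copy of $\xi$, then
$$\int T(1-T)\,d\sigma=\tfrac12\mathbb E|\xi-\xi'|\ge\tfrac12\mathbb E(\xi-\xi')^2=v.$$
Hence $\beta\ge\mu+\tau v$. With $k=\frac12-\mu^2$ we have $t-\frac12=k-v$, and so
$$\Gamma/\tau\ge(2\mu-1/\tau)\,v+\tau v^2+(k-v)^2.$$
If $2\mu\ge1/\tau$, we are done.

Otherwise, since $S\ge4$ means $\tau\ge\sqrt3/2$, we have $\mu<1/\sqrt3$ and $k>0$. By the AM–GM inequality,
$$\tau v^2+(k-v)^2\ge\big(2\sqrt{1+\tau}-2\big)kv\ge(\sqrt3-1)kv.$$
Thus
$$\Gamma/\tau\ge v\Big[2\mu+(\sqrt3-1)\big(\tfrac12-\mu^2\big)-\tfrac2{\sqrt3}\Big].$$
The bracket is increasing for $\mu\in[\frac12,1]$. At $\mu=\frac12$ it equals $(9-5\sqrt3)/12>0$. ∎

We now have
$$\rho\le\mathbb E[X\vee Y]\le2S-\mathbb E[X\wedge Y].$$
Lemma 6, applied with $S\vee4$, gives $\rho\le2S-1+m(S\vee4)$.

For the other upper bound, let $W\sim Q$ and $W'\sim Q'$ be independent. Cauchy–Schwarz gives
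$$1=(\mathbb E[WW'])^2\le\mathbb E[WW'(W\wedge W')]\;\mathbb E[W\vee W'].$$
The first factor is $\mathbb E[X\wedge Y]$. The second is $1+\frac12\mathbb E|W-W'|\le1+\sqrt{(S-1)/2}$. Hence $\mathbb E[X\wedge Y]\ge1-\sqrt{(S-1)/2}$, as required.

### 5.2 The lower bound

Let $X$ be uniform on $\{1/(1+\tau),\,1/(1-\tau)\}$. For $M>1/(1-\tau)$, let $Y=M$ with probability $p=(S-1)/(M-1)$, and $Y=1$ otherwise. Both variables satisfy (9), with $\mathbb EX=\mathbb EY=S$.

The variable $Z=(X\vee1)+M\mathbf 1_{Y=M}$ has the form $f(X)-g(Y)$. By (2) and the AM–GM inequality,
$$\rho\ge2\mathbb EZ-\mathbb E\frac{Z^2}{X\vee Y}=\mathbb E[X\vee Y]-\mathbb E\frac{(Z-X\vee Y)^2}{X\vee Y}.$$
The right side equals
$$(1-p)\,\mathbb E[X\vee1]+pM-\frac pM\,\mathbb E[(X\vee1)^2].$$
As $M\to\infty$ this tends to $\mathbb E[X\vee1]+S-1$. Finally, $\mathbb E[X\vee1]=S+\mathbb E(1-X)_+=S+m(S)$. This completes the proof of Theorem 2. ∎

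## 6. Proofs of Theorem 4 and Corollary 5

### 6.1 The upper bound

We apply the Poincaré inequality for $P$ to a nonlinear function of $\bar g$, chosen so that the contribution of states with large $s$ can be absorbed. The approach is in the spirit of Maz'ya's level-set method and its use for weak Poincaré inequalities in [4].

Fix a bounded $g$ and put $f=\bar g$. Since $\alpha_s\ge(1\wedge r)/(s(x)\vee s(y))$, inequality (8) gives
$$\frac12\int c(dx,dy)\frac{\{f(x)-f(y)\}^2}{s(x)\vee s(y)}\le2\,\mathcal E_{\tilde P}(g). \tag{10}$$
For $t\in[0,1]$ let $\omega(t)=s^*(\delta t)^{-1/2}$, with $\infty^{-1/2}=0$. This function is nondecreasing, at most 1, and positive for $t>0$.

**Step 1: choose the transformation.** For $a\in\mathbb R$, define
$$k_a(u)=\omega\big(\pi(|f-a|>u)\big),\qquad\psi_a(z)=\operatorname{sgn}(z)\int_0^{|z|}k_a(u)\,du.$$
Each $k_a$ is nonincreasing with values in $[0,1]$, so each $\psi_a$ is 1-Lipschitz.

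If $d=|a-a'|$, then $k_{a'}(u)\ge k_a(u+d)$, and likewise with $a$ and $a'$ exchanged. Integrating gives $\sup_z|\psi_a(z)-\psi_{a'}(z)|\le d$. Thus $a\mapsto\pi(\psi_a(f-a))$ is continuous. It is nonnegative at $a=-\sup|f|$ and nonpositive at $a=\sup|f|$, so it vanishes at some $a$.

Replace $g$ by $g-a$, which changes neither $\langle h,g\rangle_{\tilde\pi}$ nor $\mathcal E_{\tilde P}(g)$. We may then assume that $a=0$. Write $k=k_0$, $\psi=\psi_0$ and $F=\psi\circ f$. The function $F$ is bounded and $\pi(F)=0$.

**Step 2: bound $\|F\|_2$.** For $L\ge1$, put
$$B(L)=\int_0^\infty k(u)\,\mathbf 1\{k(u)>L^{-1/2}\}\,du.$$
Splitting the integral of $k(|u|)$ according to whether $k(|u|)>L^{-1/2}$ gives
$$|\psi(z)-\psi(z')|\le L^{-1/2}|z-z'|+2B(L)\qquad(z,z'\in\mathbb R). \tag{11}$$
The set $\{k>L^{-1/2}\}$ is an initial interval of $[0,\infty)$, so
$$B(L)^2=\int_0^\infty2\psi(u)k(u)\,\mathbf 1\{k(u)>L^{-1/2}\}\,du.$$
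By the definition of $k$ and the inequality $\pi(s>s^*(t))\le t$,
$$\pi\{x:k(u)>s(x)^{-1/2}\}\le\delta\,\pi(|f|>u).$$
Tonelli's theorem now gives
$$\pi\big(B(s)^2\big)\le\delta\int_0^\infty2\psi(u)k(u)\,\pi(|f|>u)\,du=\delta\|F\|_2^2. \tag{12}$$

Apply (11) with $z=f(x)$, $z'=f(y)$ and $L=s(x)\vee s(y)$, and take norms in $L^2(c/2)$. The first term is controlled by (10). For the second, use $B(L)^2\le B(s(x))^2+B(s(y))^2$, the fact that the marginals of $c$ are at most $\pi$, and (12). The result is
$$\sqrt\epsilon\,\|F\|_2\le\mathcal E_P(F)^{1/2}\le\{2\mathcal E_{\tilde P}(g)\}^{1/2}+2\sqrt\delta\,\|F\|_2.$$
Therefore
$$\|F\|_2^2\le\frac{2\,\mathcal E_{\tilde P}(g)}{(\sqrt\epsilon-2\sqrt\delta)^2}. \tag{13}$$

**Step 3: bound the inner product.** If $0\le u<f^*(t)$, then $\pi(|f|>u)>t$, and so $k(u)\ge\omega(t)$. Hence $\psi(f^*(t))\ge\omega(t)f^*(t)$. Since $f^*$ on $(0,1)$ has the same law as $|f|$ under $\pi$,
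$$\int_0^1\frac{f^*(t)^2}{s^*(\delta t)}\,dt\le\|F\|_2^2.$$
By (7), the Hardy–Littlewood inequality $\pi(|hf|)\le\int_0^1h^*f^*$, and Cauchy–Schwarz,
$$\langle h,g\rangle_{\tilde\pi}^2\le\|F\|_2^2\int_0^1h^*(t)^2s^*(\delta t)\,dt.$$
Combining this with (13) and (4) proves Theorem 4(a). ∎

### 6.2 The lower bound

We put the largest values of $h$ on states that can be reached only through the noisiest states.

Put $\gamma=4\epsilon\le\frac12$. Let $\ell$ be the uniform probability measure on $U=(0,1)\times\{-1,1\}$. The space $E$ consists of two copies of $U$, called *gates* and *rooms*. The target is $\gamma\ell$ on the gates and $(1-\gamma)\ell$ on the rooms. The proposal is as follows.

* From gate $z$, propose room $z$ with probability $\frac12$. Otherwise propose a gate drawn from $\ell$.
* From room $z$, propose gate $z$ with probability $\gamma/\{2(1-\gamma)\}$. Otherwise propose room $z$ itself.

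This proposal is $\pi$-reversible, so $r=1$ and $P=q$.

If $f$ equals $a$ on the gates and $b$ on the rooms, then
$$\mathcal E_P(f)=\frac\gamma2\Big\{\|a-b\|_{L^2(\ell)}^2+\operatorname{Var}_\ell(a)\Big\}.$$
Also
$$\operatorname{Var}_\pi(f)\le\gamma\operatorname{Var}_\ell(a)+(1-\gamma)\|b-\ell(a)\|_{L^2(\ell)}^2\le2\Big\{\|a-b\|_{L^2(\ell)}^2+\operatorname{Var}_\ell(a)\Big\}.$$
Thus the gap is at least $\gamma/4=\epsilon$.

Define $s$ and $h$ by the following table.

| State | $s$ | $h$ |
|---|---|---|
| gate $(t,\pm1)$ | $\mathsf s(\gamma t)$ | $\pm\mathsf h(1-\gamma+\gamma t)$ |
| room $(t,\pm1)$ | $\mathsf s(\gamma+(1-\gamma)t)$ | $\pm\mathsf h((1-\gamma)t)$ |

Then $\pi(h)=0$, $h^*=\mathsf h$ and $s^*=\mathsf s$. Use Bernoulli noise, so that the pseudo-marginal kernel is $P_s$.

Let $g$ vanish on the gates and equal a bounded function $b$ on the rooms. The value of $s$ at a gate is at least its value at the corresponding room, so
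$$\mathcal E_{P_s}(g)=\frac\gamma2\int\frac{b^2}{\mathsf s(\gamma t)}\,d\ell,\qquad\langle h,g\rangle_\pi=(1-\gamma)\int h_{\rm room}\,b\,d\ell.$$
In (4), take for $b$ the truncations of the pointwise maximiser $2(1-\gamma)\gamma^{-1}\mathsf s(\gamma t)h_{\rm room}$. Monotone convergence gives
$$V(h,P_s)\ge\frac{4(1-\gamma)^2}\gamma\int_0^1\mathsf h((1-\gamma)t)^2\,\mathsf s(\gamma t)\,dt\ge J(\gamma).$$
This proves Theorem 4(b). ∎

### 6.3 Proof of Corollary 5

Hölder's inequality gives $J(\delta)\le\delta^{-1-1/p}\|s\|_p\|h\|_{2p'}^2$. Take $\delta=\epsilon/16$ in Theorem 4(a).

For the optimality of the exponent, apply Theorem 4(b) with $\mathsf h=1$ and $\mathsf s=1+\gamma^{-1/p}\mathbf 1_{(0,\gamma)}$, where $\gamma=4\epsilon$. Then $\|s\|_p\le2$, $\|h\|_{2p'}=1$ and $J(\gamma)\ge\gamma^{-1-1/p}$.

For the last claim, take $\mathsf h=\mathbf 1_{(0,1/2)}$ and $\mathsf s(t)=1/t$ in Section 6.2. Then $h$ vanishes on the gates and $s\le1/\gamma$ on the rooms. So $\pi(h^2s)<\infty$, whereas $J(\gamma)=\infty$. ∎

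## 7. Functions that also depend on the noise

Sherlock's conjecture also covers his bound for functions of $(x,w)$ [8, Theorem 3]. That bound has a state-dependent counterpart too.

**Proposition 7.** Suppose that $s\le S$ and that $A(x)=\int q(x,dy)\{1\wedge r(x,y)\}$ is positive $\pi$-almost everywhere. For $h\in L_0^2(\tilde\pi)$, put $h_0=h-\bar h$. Then
$$V(h,\tilde P)^{1/2}\le\{C(S)\,V(\bar h,P)\}^{1/2}+2\left\{\int\frac{(w+S)\,h_0(x,w)^2}{A(x)}\,\tilde\pi(dx,dw)\right\}^{1/2}.$$

*Proof.* By the characterisation following (4), $V(\cdot,\tilde P)^{1/2}$ is subadditive. The first term bounds the contribution of $\bar h$, by the definition of $C(S)$.

Let $I$ be the integral in the second term, which we may assume is finite. The first marginal of $c$ is $A\pi$, and $\nu_x(h_0(x,\cdot))=0$. So for bounded $g$,
$$\langle h_0,g\rangle_{\tilde\pi}=\int\frac{c(dx,dy)}{A(x)}\;\mathbb E_{xy}\big[h_0(x,X)\{g(x,X)-g(y,Y)\}\big].$$
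Apply Cauchy–Schwarz with weight $X\vee Y$, and use $\mathbb E_{xy}[w\vee Y]\le w+S$ and (6). This gives $\langle h_0,g\rangle_{\tilde\pi}^2\le2I\,\mathcal E_{\tilde P}(g)$, so $V(h_0,\tilde P)\le4I$. ∎
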